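\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\PRisk}{\mathrm{PRisk}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\RIP}{\mathrm{RIP}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Argmin}{\mathop{\mathrm{Argmin}}}
\newcommand{\epr}{\hfill$\Box$\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}

\begin{document}
\title{Optimal accuracy guarantees for sparse recovery\\ beyond the square-root range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Juditsky and Nemirovski proved that, under a verifiable condition on an $m\times n$ sensing matrix, $s$-sparse signals can be recovered in Gaussian noise with $\ell_p$-error $O(\sigma s^{1/p}\sqrt{\ln n})$ for all $1\le p\le\infty$. Their condition forces $s=O(\sqrt m)$, and they asked whether a similar bound can hold for $s\ge m^{1/2+\delta}$. We show that it cannot, for any estimator and any matrix with bounded columns and $n\ge2m$. Up to logarithmic factors, the best possible error is $\sigma(s^{1/p}+s/\sqrt m)$.

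For $p=\infty$ and $n^{1/2+\delta}\le s\le mn^{-\delta}$ we find the best possible error up to a constant factor: it is $\sigma s/\sqrt{m\ln n}$. It is attained by a nonlinear correction of $\ell_1$-recovery, which gains a factor $\ln n$ over the known bounds for $\ell_1$-recovery and its debiased versions. The lower bounds follow from an oracle inequality valid for every sensing matrix. It shows that the verifiable condition is essentially necessary for accurate entrywise recovery.
\end{abstract}

\section{Introduction}
The accuracy of sparse recovery is well understood when the error is measured in $\|\cdot\|_p$ with $p\le2$. Less is known about larger $p$, and in particular about the entrywise error. Consider the observation
\begin{equation}\label{obs0}
y=Ax+\sigma\xi,\qquad \xi\sim N(0,I_m),
\end{equation}
where $A\in\bR^{m\times n}$ and $\sigma>0$ are known and $x$ has at most $s$ nonzero entries. Juditsky and Nemirovski \cite{JN} introduced $\ell_1$-recoveries driven by a {\em contrast matrix} $H\in\bR^{m\times n}$. Let $\gamma(H)$ be the largest magnitude of the entries of $I-H^TA$. Their main result is that if, say, $s\gamma(H)\le1/3$ and the columns of $H$ have length $O(1)$, then with probability at least $1-\e$
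\begin{equation}\label{JNbound}
\|\wh x-x\|_p\le O\big(\sigma s^{1/p}\sqrt{\ln(n/\e)}\big)\quad\text{for all $s$-sparse $x$ and all }1\le p\le\infty.
\end{equation}
The hypothesis can be checked efficiently, but for $n\ge2m$ it can hold only if $s=O(\sqrt m)$. In \cite[Section 4.4]{JN} they ask whether some $\ell_1$-recovery and some essentially nonsquare matrix with columns of length $O(1)$ can ensure (\ref{JNbound}), possibly with extra logarithmic factors, for $s\ge m^{1/2+\delta}$.

Several lines of work bear on this question. Sup-norm bounds for the Lasso and the Dantzig Selector were obtained under incoherence or cone invertibility assumptions in \cite{Loun,YZ}. For a fixed matrix with the Restricted Isometry Property, the analysis of the debiased Lasso \cite{ZZ,vdG,JM14} gives the entrywise error
\begin{equation}\label{debiased}
O\Big(\sigma\sqrt{\ln n}\,\big[\max_i\|h_i\|_2+s\gamma(H)\big]\Big),\qquad H=[h_1,\dots,h_n],
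\end{equation}
which is at best $O(\sigma\sqrt{\ln n}\,[1+s/\sqrt m])$. Computable upper bounds for arbitrary matrices are developed in \cite{JN26}.

The known obstructions are of three kinds. For {\em approximately} sparse signals, Gelfand widths show that stable $\ell_p$-recovery with $p>2$ needs $m\gtrsim s^{2-2/p}$, and Gaussian matrices nearly attain this \cite{DLR}. That argument does not apply to exactly sparse signals. For {\em Gaussian designs with unknown covariance}, a bias term as in (\ref{debiased}) is unavoidable when $s\le n^{1/2-\delta}$ \cite{CG,JM18}. This does not exclude a well chosen matrix. Finally, Chen, Li, Tian and Zhu \cite{CLTZ} show that, for Gaussian $A$, optimal entrywise recovery needs $m\gtrsim s^2$ when the {\em noise is adversarial}, while $m\approx s\ln n$ suffices when both signal and noise are independent of $A$. They ask whether the quadratic barrier can be avoided in intermediate models, such as the one where only the noise is independent of $A$. Model (\ref{obs0}) is of this kind. To our knowledge, the question of \cite{JN} has remained open.

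We answer it in the negative, and we determine the bound which replaces (\ref{JNbound}) for large $s$.
\begin{enumerate}
\item Section \ref{sec:upper} contains the upper bounds. After removing the restriction on $s\gamma(H)$ for $\ell_1$-recovery, we introduce the {\em corrected recovery}. For $s\ge n^{1/2+\delta}$ it reduces the term $s\gamma(H)\sqrt{\ln n}$ of (\ref{debiased}) to $s\gamma(H)/\sqrt{\ln n}$.
\item Section \ref{sec:lower} gives a converse to the main result of \cite{JN}, with no assumption on $A$: if any estimator recovers exactly sparse signals with small entrywise error, then a good contrast matrix exists. As a consequence, if $n\ge2m$ and the columns of $A$ have length at most 1, every estimator has worst-case entrywise error at least $c\sigma s/\sqrt{m\ln(es)}$.
\item Section \ref{sec:rates} combines the two sides. The best $\ell_p$-error is $\sigma(s^{1/p}+s/\sqrt m)$ up to logarithmic factors. Our main result, Proposition \ref{prop:main}, says that for $n^{1/2+\delta}\le s\le mn^{-\delta}$ the best entrywise error, over all such matrices and all estimators, is of exact order
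\[
\frac{\sigma s}{\sqrt{m\ln n}} .
\]
For $s\le n^{1/2-\delta}$ and incoherent matrices the logarithm moves to the numerator, and the order is $\sigma\sqrt{\ln n}\,[1+s/\sqrt m]$.
\end{enumerate}
The proofs are collected in the Appendix.

\section{Accuracy bounds for recovery routines}\label{sec:upper}
\subsection{Problem statement}
\paragraph{Notation.} We write $A=[a_1,\dots,a_n]$ and $\beta=\max_j\|a_j\|_2>0$, and $\|A\|$ is the spectral norm. If the columns have unit length, $\mu(A)=\max_{j\ne l}|a_j^Ta_l|$. The matrix $A$ satisfies $\RIP(\delta,k)$ if $\big|\|Ax\|_2^2-\|x\|_2^2\big|\le\delta\|x\|_2^2$ for all $k$-sparse $x$. The vector $x^s$ retains the $s$ entries of $x$ of largest magnitude, $x_I$ retains the entries indexed by $I$, and $\|x\|_0$ counts the nonzero entries. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated.

\paragraph{The problem.} As in \cite{JN}, we allow a nuisance:
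\[
y=Ax+u+\sigma\xi,\qquad u\in\cU,
\]
where $\cU\subset\bR^m$ is convex, compact and symmetric about the origin. Fix a tolerance $\e\in(0,1/10]$. A recovery routine is a Borel map $y\mapsto\wh x(y)$. We use two notions of risk.
\begin{itemize}
\item The {\em uniform risk} $\Risk_p(\wh x|s,\upsilon)$ is the risk of \cite{JN}. It is the infimum of those $\omega$ for which there is a Borel set $\Xi$ with $\Prob\{\xi\in\Xi\}\ge1-\e$ such that $\|\wh x(y)-x\|_p\le\omega$ whenever $\xi\in\Xi$, $u\in\cU$ and $\|x-x^s\|_1\le\upsilon$.
\item The {\em pointwise risk} $\PRisk_p(\wh x|s)$ is the usual statistical one. It is the infimum of those $\omega$ for which $\Prob\{\|\wh x(y)-x\|_p>\omega\}\le\e$ for every $s$-sparse $x$ and every $u\in\cU$. Here the routine may be randomized.
\end{itemize}
Both are worst-case over signals, with $A$ fixed. They differ in whether the exceptional set of noises may depend on the signal. Their infima over all routines, with $\upsilon=0$, are denoted by $\Risk_p^*(A,s)$ and $\PRisk_p^*(A,s)$. Clearly $\PRisk_p^*\le\Risk_p^*$.

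\paragraph{Contrast matrices.} Let $\nu(h)=\max_{u\in\cU}u^Th+\sigma\sqrt{2\ln(2n/\e)}\,\|h\|_2$. For $H=[h_1,\dots,h_n]$ put
\[
\nu(H)=\max_i\nu(h_i),\qquad \lambda(H)=\max_i\|h_i\|_2,\qquad \gamma(H)=\max_i\|A^Th_i-e_i\|_\infty ,
\]
so that
\begin{equation}\label{contrast}
\|z-H^TAz\|_\infty\le\gamma(H)\|z\|_1\qquad\forall z\in\bR^n.
\end{equation}
The number $\gamma_*(A)=\min_H\gamma(H)$ is found by solving $n$ linear programs. By \cite[Proposition 4]{JN}, if $s\gamma(H)\le\kappa<1/2$, then the penalized recovery $\wh x_{\rm pen}\in\Argmin_v\{\|v\|_1+2s\|H^T(Av-y)\|_\infty\}$ satisfies
\begin{equation}\label{pen}
\Risk_p(\wh x_{\rm pen}|s,\upsilon)\le\frac{2s^{1/p}}{1-2\kappa}\big[\upsilon/s+2\nu(H)\big],\qquad 1\le p\le\infty .
\end{equation}

\subsection{Regular $\ell_1$ recovery for large $s$}
We combine the constraints of the regular recovery of \cite{JN} with those of the Dantzig Selector \cite{CT}:
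\begin{equation}\label{reg}
\wh x_{\rm reg}\in\Argmin_v\big\{\|v\|_1:\ \|A^T(Av-y)\|_\infty\le\nu(A),\ \|H^T(Av-y)\|_\infty\le\nu(H)\big\},
\end{equation}
with $\wh x_{\rm reg}=0$ if the problem is infeasible.

\begin{proposition}\label{prop:reg}
Let $A$ satisfy $\RIP(\delta,2s)$ with $\delta\le1/4$, let $H\in\bR^{m\times n}$ be arbitrary, and put $\varrho=\nu(A)+\upsilon/s$. Then
\begin{align}
\Risk_p(\wh x_{\rm reg}|s,\upsilon)&\le24\big(s^{1/p}+\delta\sqrt s\big)\varrho,\qquad1\le p\le\infty,\label{regp}\\
\Risk_\infty(\wh x_{\rm reg}|s,\upsilon)&\le2\nu(H)+16s\gamma(H)\varrho.\label{reginf}
\end{align}
\end{proposition}
The proof uses standard arguments (cf.\ \cite{CT,JN,YZ}), and (\ref{reginf}) has the same order as (\ref{debiased}). We need the proposition as a benchmark and as the first stage of the next routine.

\subsection{Corrected recovery}
In this subsection $\cU=\{0\}$. The factor $\sqrt{\ln n}$ multiplying $s\gamma(H)$ in (\ref{debiased}) reflects the level at which $\ell_1$-recovery thresholds the entries. We replace thresholding by a function $f$ which is very flat at the origin, stays uniformly close to the identity, and admits an unbiased estimate in Gaussian noise.

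Fix $\alpha\in(0,1)$ and let $K=\lceil2/\alpha\rceil$. Let $\psi$ be the primitive of $(1-\cos t)^K$ vanishing at $0$, normalized so that $\psi'$ has mean 1 over a period. Then $\psi(t)=t+\sum_{l=1}^Kp_l\sin(lt)$, with coefficients depending only on $K$. For a frequency $\Omega\ge1$ define
\begin{equation}\label{f}
f(t)=\frac{\psi(\Omega t)}{\Omega},\qquad
\wt f(t)=t+\frac1\Omega\sum_{l=1}^Kp_l\,e^{l^2\Omega^2/2}\sin(l\Omega t).
\end{equation}
For $g\sim N(0,1)$ one has $\bE\wt f(t+g)=f(t)$.

\begin{algorithm}\label{alg}\rm Let $\tau=\sqrt2\sigma$.
\begin{enumerate}
\item Draw an independent $\zeta\sim N(0,I_m)$, and set $y'=y+\sigma\zeta$ and $y''=y-\sigma\zeta$.
\item Apply (\ref{reg}) to $y'$, with contrast $A$, noise level $\tau$ and tolerance $n^{-2}$. Let $\bar x$ retain the $s$ entries of the result of largest magnitude.
\item Set $\wt x_j=\bar x_j+\tau\wt f\big(a_j^T(y''-A\bar x)/\tau\big)$ for $j=1,\dots,n$.
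\item Output $\wh x_{\rm cor}=\wt x+H^T(y''-A\wt x)$.
\end{enumerate}
\end{algorithm}
The cost is one linear program and a few matrix-vector products.\footnote{Randomization is not essential. The failure probability in the proof of Proposition \ref{prop:cor} is at most $\e/2$. By Markov's inequality, the entrywise median of $\wh x_{\rm cor}$ over $\zeta$ obeys the same risk bounds.}

\begin{proposition}\label{prop:cor}
Let $\alpha\in(0,1)$, $n\ge n_0(\alpha)$, $\e\ge1/n$ and $3s\le n$. Let $A$ have unit columns and satisfy $\RIP(n^{-\alpha},3s)$, and let $H\in\bR^{m\times n}$ be arbitrary.

{\rm(i)} With $\Omega=1$,
\[
\PRisk_\infty(\wh x_{\rm cor}|s)\le C_\alpha\sigma\Big[\lambda(H)\sqrt{\ln n}+\gamma(H)\big(s+\|A\|\sqrt{n\ln n}\big)\Big].
\]

{\rm(ii)} If $s^2\ge n^{1+\alpha}$, then with $\Omega=c_\alpha\sqrt{\ln n}$,
\[
\PRisk_\infty(\wh x_{\rm cor}|s)\le C_\alpha\sigma\Big[\lambda(H)\sqrt{\ln n}+\frac{s\gamma(H)}{\sqrt{\ln n}}\Big].
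\]
\end{proposition}
The duplication of the observation in step 1 is a known device \cite{Nem}. The use of frequencies of order $\sqrt{\ln n}$ comes from work on estimating the null distribution in a sparse Gaussian sequence \cite{CJ,KG}. In particular, Kotekal and Gao \cite{KG} obtain a rate with a logarithm in the denominator for the null location. In our problem the statistics of step 3 are strongly dependent, since they lie in an $m$-dimensional subspace, and each is biased by the other entries of the signal. The high-order zero of $\psi$ handles both difficulties.

\section{Limits of performance}\label{sec:lower}
\subsection{Oracle inequality}
Let $\varphi(h)=\max_{u\in\cU}u^Th+\sigma\|h\|_2$. For $R>0$ define
\begin{equation}\label{Phi}
\Phi(R)=\max_{i\le n}\ \min_{h\in\bR^m}\big\{\varphi(h)+R\|A^Th-e_i\|_\infty\big\}.
\end{equation}
The inner problems are Lagrangian forms of the convex programs by which contrast matrices are built in \cite[Section 3]{JN}. Their optimal values bound from below the risk of every routine.

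\begin{proposition}\label{prop:oracle}
For every matrix $A$, every $\cU$ and every $1\le s\le n$,
\[
{\rm(i)}\ \ \Risk^*_\infty(A,s)\ge\frac12\,\Phi\Big(\frac{\sigma s}{\beta}\Big),\qquad\quad
{\rm(ii)}\ \ \PRisk^*_\infty(A,s)\ge\frac12\,\Phi\Big(\frac{c\,\sigma s}{\beta\sqrt{\ln(es)}}\Big).
\]
\end{proposition}
The reason is that Gaussian noise can disguise a dense vector of $\ell_1$-norm about $\sigma s/\beta$ as an $s$-sparse one. For the uniform risk the precise statement is the following.

\begin{lemma}\label{lem:couple}
For every $z\in\bR^n$ there exist jointly distributed $\xi,\xi'$, each with law $N(0,I_m)$, and a random vector $w$ vanishing outside the support of $z$, such that
\[
Az+\sigma\xi=Aw+\sigma\xi',\qquad \bE\|w\|_0\le\frac{\beta\|z\|_1}{\sqrt{2\pi}\,\sigma}.
\]
\end{lemma}
In one dimension this is the maximal coupling, familiar from lower bounds in robust statistics. For (ii) the signal must be independent of the noise. There we use priors built in the Fourier domain, as in \cite{CJ,KG}, and a Lindeberg-type interpolation. Both constructions act along one column at a time, so they need no assumption on the angles between columns or on $\|A\|$.

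\begin{corollary}\label{cor:oracle}
Suppose that $\Risk_\infty^*(A,S)\le\omega$. Let the columns of $H$ be minimizers in (\ref{Phi}) with $R=\sigma S/\beta$. Then for every integer
\begin{equation}\label{range}
1\le s\le\frac{\sigma S}{8\beta\omega}
\end{equation}
one has $s\gamma(H)\le1/4$, and
\[
\Risk_p(\wh x_{\rm pen}|s,\upsilon)\le4s^{1/p}\big[\upsilon/s+4\omega\sqrt{2\ln(2n/\e)}\big],\qquad1\le p\le\infty .
\]
If only $\PRisk^*_\infty(A,S)\le\omega$ is assumed, the same holds with $S$ replaced by $cS/\sqrt{\ln(eS)}$ in $R$ and in (\ref{range}).
\end{corollary}
Thus, if $\beta=O(1)$ and {\em any} routine achieves (\ref{JNbound}) at sparsity $S$, then the verifiable condition of \cite{JN} holds at a sparsity smaller only by a logarithmic factor. The oracle inequality of \cite[Proposition 6]{JN} starts from a weaker premise, namely accurate recovery with known support. Its range of $s$ is proportional to $\sqrt S/\|A\|$, where (\ref{range}) has $S/\beta$.

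If $\cU=\{0\}$ and $A$ satisfies $\RIP(1/4,2s)$, the same choice of $H$ (with $S=s$) in (\ref{reginf}) gives
\[
\tfrac12\Phi(\sigma s/\beta)\le\Risk_\infty^*(A,s)\le22\sqrt{2\ln(2n/\e)}\;\Phi(\sigma s/\beta).
\]
So the minimax risk of each such matrix can be computed efficiently within a factor $O(\sqrt{\ln(n/\e)})$.

\subsection{Essentially nonsquare matrices}
\begin{proposition}\label{prop:lower}
Let $n\ge2m$, $1\le s\le m$ and $1\le p\le\infty$. Every $A\in\bR^{m\times n}$ satisfies
\begin{align}
\Risk_p^*(A,s)&\ge\frac{c\sigma}\beta\Big[s^{1/p}\sqrt{\ln(n/s)}+\frac s{\sqrt m}\Big],\label{low1}\\
\PRisk_p^*(A,s)&\ge\frac{c\sigma}\beta\Big[s^{1/p}\sqrt{\ln(n/s)}+\frac s{\sqrt{m\ln(es)}}\Big].\label{low2}
\end{align}
If, in addition, $A$ has unit columns and $\mu(A)\le n^{-\alpha}$ with $\alpha\in(0,1)$, then
\begin{equation}\label{low3}
\PRisk_p^*(A,s)\ge c_\alpha\,\sigma\frac s{\sqrt m}\sqrt{\ln(1+n/s^2)} .
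\end{equation}
\end{proposition}
The first terms in (\ref{low1}) and (\ref{low2}) are classical (cf.\ \cite{YZ}). The second terms settle the question of \cite{JN}. For $s\ge m^{1/2+\delta}$ and $\beta=O(1)$, the entrywise risk of every routine, in either sense, is at least of order $\sigma m^\delta/\sqrt{\ln m}$. Equivalently, entrywise error $O(\sigma\sqrt{\ln n})$ requires $m\gtrsim s^2/(\ln n\,\ln(es))$. Hence, up to logarithms, the quadratic barrier of \cite{CLTZ} for $\ell_\infty$-recovery persists with independent Gaussian noise, and for every matrix.

\section{Optimal rates}\label{sec:rates}
From now on $\cU=\{0\}$.

\subsection{Random sign matrices}
\begin{corollary}\label{cor:random}
Let $A$ have independent entries $\pm1/\sqrt m$ with equal probabilities, and let $n\ge2m$. Each of the following holds with probability at least $1-C/n$ over $A$.

{\rm(i)} If $s\ln(en/s)\le cm$, then the recovery (\ref{reg}) with $H=A$ satisfies
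\[
\Risk_p(\wh x_{\rm reg}|s,0)\le C\sigma\sqrt{\ln(n/\e)}\Big[s^{1/p}+\frac s{\sqrt m}\sqrt{\ln(en/s)}\Big],\qquad1\le p\le\infty.
\]

{\rm(ii)} If $n_0(D)\le n\le Dm$, $\e\ge1/n$ and $s\le\sqrt{m\ln n}$, then the corrected recovery with $\alpha=1/5$, $\Omega=1$ and an efficiently computable $H$ satisfies
\[
\PRisk_p\big((\wh x_{\rm cor})^s|s\big)\le C_D\,\sigma s^{1/p}\sqrt{\ln n},\qquad1\le p\le\infty.
\]
\end{corollary}
By (i) and (\ref{low1}), in the range $s\ln(en/s)\le cm$ the best uniform risk over matrices with $\beta\le1$ is $\sigma(s^{1/p}+s/\sqrt m)$, within a factor $O(\ln(n/\e))$. For a given $p\ge2$, and up to logarithmic factors, the bound (\ref{JNbound}) is therefore attainable exactly when
\[
s\lesssim m^{p/(2p-2)} .
\]
Part (ii) shows that, in the pointwise sense, (\ref{JNbound}) holds with no extra factor up to $s=\sqrt{m\ln n}$. No contrast matrix satisfies $s\gamma(H)<1/2$ at that sparsity.

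\subsection{Entrywise error: exact order}
Exact orders require matrices which have both the Restricted Isometry Property and the smallest possible order of incoherence. Random sign matrices miss the latter by a factor $\sqrt{\ln n}$.

\begin{lemma}\label{lem:design}
Let $\alpha\in(0,1)$, $n\ge n_0(\alpha)$, $m\le n$ and $1\le s\le mn^{-\alpha}$. There is an $m\times n$ matrix with unit columns which satisfies $\mu(A)\le C_\alpha/\sqrt m$ and $\RIP(n^{-\alpha/3},3s)$.
\end{lemma}
The columns are random words of a dual BCH code, the classical source of signs with limited independence \cite{ABI}. Restricted isometry for independent heavy-tailed columns was studied in \cite{GLPT}. We give a short proof, in the same spirit, of the case needed here.

\begin{proposition}\label{prop:main}
Let $\alpha\in(0,1)$, $n\ge n_0(\alpha)$, $1/n\le\e\le1/10$, $n\ge2m$ and $1\le s\le mn^{-\alpha}$. Below, $\asymp$ means equality up to factors depending only on $\alpha$.

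{\rm(i)} If $s^2\ge n^{1+\alpha}$, then
\[
\inf_A\ \PRisk^*_\infty(A,s)\asymp\frac{\sigma s}{\sqrt{m\ln n}},
\]
where the infimum is over all $m\times n$ matrices with columns of length at most $1$.

{\rm(ii)} If $s^2\ge n^{1+\alpha}$, then every $A$ with unit columns which satisfies $\RIP(n^{-\alpha/3},3s)$ and $AA^T\succeq\alpha I_m$ has
\[
\PRisk^*_\infty(A,s)\asymp\frac{\sigma s\,\gamma_*(A)}{\sqrt{\ln n}} .
\]

{\rm(iii)} If $s^2\le n^{1-\alpha}$, then
\[
\inf_A\ \PRisk^*_\infty(A,s)\asymp\inf_A\ \Risk^*_\infty(A,s)\asymp\sigma\sqrt{\ln n}\,\Big[1+\frac s{\sqrt m}\Big],
\]
where the infima are over $m\times n$ matrices with unit columns and $\mu(A)\le n^{-\alpha/3}$.

The rates in {\rm(i)} and {\rm(ii)} are attained by the corrected recovery, and the rate in {\rm(iii)} by the regular recovery (\ref{reg}).
\end{proposition}

\paragraph{Discussion.} The number $\gamma_*(A)$ enters \cite{JN} through the sufficient condition $s\gamma_*<1/2$. By (ii), it determines the minimax risk far outside that range. The change of regime at $s\approx\sqrt n$ parallels the one for linear functionals of a sparse Gaussian sequence \cite{CCT}. Comparing (i) with (\ref{low1}) shows that the two risks have different orders: in the range of (i), the uniform risk is larger by a factor at least $c_\alpha\sqrt{\ln n}$. So Proposition \ref{prop:cor}(ii) cannot hold for the uniform risk.

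Some logarithmic gaps remain. We do not determine the exact order for all $2<p<\infty$, or for the uniform risk in the range of (i). We also do not know whether a coherent matrix can improve on (iii); by (\ref{low2}) it can gain at most a factor $O(\ln n)$. Finally, our upper bounds use the Restricted Isometry Property and, unlike (\ref{pen}), do not come with an efficient certificate.

\appendix
\section{Proofs}
We write $G=A^TA$. The total variation distance between $N(v,I)$ and $N(0,I)$ is at most $\|v\|_2/\sqrt{2\pi}$, and $1/\sqrt{2\pi}<0.4$. The Hermite polynomials are defined by $e^{tg-t^2/2}=\sum_{k\ge0}t^k\He_k(g)/k!$. For unit columns, $\bE\,\He_k(a_j^T\xi)\He_{k'}(a_l^T\xi)$ equals $k!\,G_{jl}^k$ if $k=k'$ and vanishes otherwise. Consequently
\begin{equation}\label{herm}
\bE\Big[\frac1{k!}\sum_jv_j\He_k(a_j^T\xi)\Big]^2\le\frac{\|v\|_2^2+\mu(A)^k\|v\|_1^2}{k!}\qquad\forall v\in\bR^n .
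\end{equation}

\subsection{Proofs for Section \ref{sec:upper}}
\subsubsection{Proof of Proposition \ref{prop:reg}}
Let $\Xi$ be the set of $\xi$ such that $|h^T\xi|\le\sqrt{2\ln(2n/\e)}\|h\|_2$ for every column $h$ of $A$ and of $H$. Its probability is at least $1-\e$. For $\xi\in\Xi$ the signal $x$ is feasible in (\ref{reg}). Hence $z=\wh x_{\rm reg}-x$ satisfies $\|Gz\|_\infty\le2\nu(A)$ and $\|H^TAz\|_\infty\le2\nu(H)$. Let $I$ index the $s$ largest magnitudes in $z$, and let $I'$ be the support of $x^s$. From $\|x+z\|_1\le\|x\|_1$ we get
\begin{equation}\label{cone}
\|z\|_1\le2\|z_{I'}\|_1+2\upsilon\le2\sqrt s\|z_I\|_2+2\upsilon .
\end{equation}
Split $z$ into blocks $z^{(0)}=z_I,z^{(1)},\dots$ of $s$ entries, in order of decreasing magnitude. Then $\|z^{(k)}\|_2\le\|z^{(k-1)}\|_1/\sqrt s$ for $k\ge1$. Principal submatrices of $G-I_n$ of order at most $2s$ have norm at most $\delta$. Therefore
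\begin{equation}\label{block}
\|z_I-(Gz)_I\|_2\le\delta\sum_k\|z^{(k)}\|_2\le\delta\big(\|z_I\|_2+\|z\|_1/\sqrt s\big).
\end{equation}
With (\ref{cone}) this gives $\|z_I\|_2\le2\sqrt s\,\nu(A)+3\delta\|z_I\|_2+2\delta\upsilon/\sqrt s$. Since $\delta\le1/4$,
\[
\|z_I\|_2\le8\sqrt s\,\nu(A)+2\upsilon/\sqrt s\le8\sqrt s\varrho,\qquad\|z\|_1\le16s\nu(A)+6\upsilon\le16s\varrho .
\]
Now (\ref{reginf}) follows from (\ref{contrast}). Next, $\|z-z_I\|_p\le s^{1/p-1}\|z\|_1\le16s^{1/p}\varrho$. For $p\le2$, H\"older's inequality gives $\|z_I\|_p\le8s^{1/p}\varrho$. For $p\ge2$, (\ref{block}) gives $\|z_I\|_p\le2s^{1/p}\nu(A)+24\delta\sqrt s\varrho$. This proves (\ref{regp}). \epr

\subsubsection{Proof of Proposition \ref{prop:cor}}
Constants in this proof depend only on $\alpha$, and $n$ is large. Rescale so that $\tau=1$. Let $q=\lceil24/\alpha\rceil$. In case (ii) we take
\[
\Omega^2=\frac{\alpha\ln n}{2qK^2},
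\]
so that $1\le\Omega\le\sqrt{\ln n}$ in both cases. The function $\psi(t)-t$ is a trigonometric polynomial of degree $K$, and $\psi$ has a zero of order $2K+1$ at the origin. Hence
\begin{equation}\label{fprop}
\begin{array}{lll}
(a)&|f(t)-t|\le C/\Omega&\text{for all }t,\\
(b)&|f^{(k)}(t)|\le C(K\Omega)^k&\text{for all $t$ and all }k\ge1,\\
(c)&|f^{(k)}(t)|\le C\Omega^{k-1}|\Omega t|^K&\text{for $|\Omega t|\le1$ and }0\le k\le K.
\end{array}
\end{equation}

\paragraph{1$^0$. Decomposition of the error.} The vectors $y'$ and $y''$ are independent, each with law $N(Ax,I_m)$. The vector $d=x-\bar x$ is $2s$-sparse. Retaining the $s$ largest entries of an estimate at most doubles its Euclidean distance to the $s$-sparse $x$. So, by (\ref{regp}), $\|d\|_2\le C\sqrt{s\ln n}$ with probability at least $1-n^{-2}$. We condition on a value of $y'$ for which this holds, and write $y''=Ax+\xi$ with $\xi\sim N(0,I_m)$.

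Put $\theta=Gd$. Step 3 gives $\wt x_j-x_j=\wt f(\theta_j+a_j^T\xi)-d_j$. Step 4 gives $\wh x_{\rm cor}-x=H^T\xi+(I_n-H^TA)(\wt x-x)$. Write the $i$-th row of $I_n-H^TA$ as $\gamma(H)(\chi^i)^T$ with $\|\chi^i\|_\infty\le1$. Then
\begin{equation}\label{decomp}
\|\wh x_{\rm cor}-x\|_\infty\le\|H^T\xi\|_\infty+\gamma(H)\Big[\sum_j|f(\theta_j)-d_j|+\max_i|F_{\chi^i}|\Big],
\end{equation}
where
\[
F_\chi=\sum_j\chi_j\big[\wt f(\theta_j+a_j^T\xi)-f(\theta_j)\big]
\]
has mean zero. With probability at least $1-n^{-2}$ we have $\|H^T\xi\|_\infty\le C\lambda(H)\sqrt{\ln n}$.

\paragraph{2$^0$. The bias.} Let $b=\theta-d$. Let $J$ consist of the support of $d$ and the indices of the $s$ largest $|b_j|$ outside this support. Since $|J|\le3s$, the RIP gives $\|b_J\|_2\le n^{-\alpha}\|d\|_2$. For $j\notin J$ we have $d_j=0$ and $|\theta_j|=|b_j|\le\|b_J\|_2/\sqrt s\le Cn^{-\alpha}\sqrt{\ln n}$. Thus, for large $n$,
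\begin{equation}\label{J}
\|b_J\|_1\le Csn^{-\alpha}\sqrt{\ln n}\le s/\Omega,\qquad
|\Omega\theta_j|^K\le n^{-\alpha K/2}\le1/n\quad(j\notin J).
\end{equation}
Using (\ref{fprop}.$a$) on $J$ and (\ref{fprop}.$c$) outside $J$, we obtain
\begin{equation}\label{bias}
\sum_j|f(\theta_j)-d_j|\le\|b_J\|_1+C|J|/\Omega+C/\Omega\le Cs/\Omega .
\end{equation}

\paragraph{3$^0$. The stochastic term in case (i).} Fix $\chi$ with $\|\chi\|_\infty\le1$. For $\Omega=1$ we have $|\wt f'|\le C$, so $F_\chi$ is a Lipschitz function of $\xi$ with constant $C\|A\|\sqrt n$. By Gaussian concentration, $|F_\chi|\le C\|A\|\sqrt{n\ln n}$ with probability at least $1-n^{-3}$.

\paragraph{4$^0$. The stochastic term in case (ii).} Differentiating $\bE\wt f(t+g)=f(t)$ in $t$ gives $\bE\,\wt f(t+g)\He_k(g)=f^{(k)}(t)$. So the decomposition of $F_\chi$ into Wiener chaoses is
\[
F_\chi=\sum_{k\ge1}F_k,\qquad F_k=\frac1{k!}\sum_jv^k_j\,\He_k(a_j^T\xi),\qquad v_j^k=\chi_jf^{(k)}(\theta_j).
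\]
The RIP implies $\mu:=\mu(A)\le n^{-\alpha}$. Put $B=K\Omega$. By (\ref{fprop}.$b$), $\|v^k\|_2^2\le CB^{2k}n$ for all $k\ge1$. We bound the second term in (\ref{herm}) in two ways.
\begin{itemize}
\item For $k\le K$, relations (\ref{fprop}.$b$,$c$) and (\ref{J}) give $\|v^k\|_1\le CB^k(3s+1)$. Hence $\mu^k\|v^k\|_1^2\le CB^{2k}n^{-\alpha}s^2$.
\item For $k>K$ we have $\mu^k\le1/n$ and $\|v^k\|_1\le CB^kn$. Hence $\mu^k\|v^k\|_1^2\le CB^{2k}n$.
\end{itemize}
Since $n\le n^{-\alpha}s^2$, we conclude from (\ref{herm}) that $\bE F_k^2\le Cn^{-\alpha}s^2B^{2k}/k!$ for all $k\ge1$.

Nelson's hypercontractive inequality \cite{Nel} states that, for $q\ge2$, a chaos decomposition $F=\sum_kF_k$ satisfies $(\bE|F|^q)^{2/q}\le\sum_k(q-1)^k\bE F_k^2$. Therefore
\[
(\bE|F_\chi|^q)^{2/q}\le Cn^{-\alpha}s^2e^{qB^2}=Cn^{-\alpha/2}s^2 .
\]
By Markov's inequality, for large $n$,
\[
\Prob\{|F_\chi|>s/\Omega\}\le(C\Omega n^{-\alpha/4})^q\le n^{-q\alpha/8}\le n^{-3}.
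\]

In either case, take a union bound over $\chi^1,\dots,\chi^n$, and insert the result and (\ref{bias}) into (\ref{decomp}). The claimed bound holds outside an event of probability at most $3n^{-2}\le\e/2$. \epr

\subsection{Proofs for Section \ref{sec:lower}}
\subsubsection{Proof of Lemma \ref{lem:couple}}
We construct standard Gaussian vectors $\xi^0=\xi,\xi^1,\dots,\xi^n=\xi'$ and random numbers $w_j$ such that
\begin{equation}\label{step}
z_ja_j+\sigma\xi^{j-1}=w_ja_j+\sigma\xi^j,\qquad\Prob\{w_j\ne0\}\le\frac{|z_j|\,\|a_j\|_2}{\sqrt{2\pi}\,\sigma}.
\end{equation}
Summation over $j$ then proves the lemma. If $z_ja_j=0$, take $w_j=0$ and $\xi^j=\xi^{j-1}$. Otherwise put $\bar a=a_j/\|a_j\|_2$ and $b=z_j\|a_j\|_2/\sigma$. Write $\xi^{j-1}=\xi^\perp+g\bar a$ with $\xi^\perp\perp\bar a$. By maximal coupling, using only $g$ and fresh independent randomness, we can construct $g'\sim N(0,1)$ with $\Prob\{g'\ne g+b\}\le|b|/\sqrt{2\pi}$. This $g'$ is independent of $\xi^\perp$, so $\xi^j=\xi^\perp+g'\bar a$ is standard Gaussian. Now (\ref{step}) holds with $w_j=\sigma(g+b-g')/\|a_j\|_2$. \epr

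\subsubsection{Proof of Proposition \ref{prop:oracle}(i)}
Let $\mathcal B$ be the Euclidean unit ball of $\bR^m$. Then $\varphi$ is the support function of $\cU+\sigma\mathcal B$. By the minimax theorem,
\begin{align*}
\min_h\big\{\varphi(h)+R\|A^Th-e_i\|_\infty\big\}&=\max_{\|z\|_1\le R}\ \inf_h\big\{z_i+\varphi(h)-h^TAz\big\}\\
&=\max\big\{z_i:\ \|z\|_1\le R,\ Az\in\cU+\sigma\mathcal B\big\}.
\end{align*}
So for every $R>0$ there are $i$ and $z$ with
\begin{equation}\label{dual}
z_i=\Phi(R),\qquad\|z\|_1\le R,\qquad Az=u+\sigma v,\quad u\in\cU,\ \|v\|_2\le1 .
\end{equation}
Take $R=\sigma s/\beta$ and apply Lemma \ref{lem:couple} to $z_ie_i-z$. We get
\[
A(z_ie_i)-u+\sigma(\xi-v)=Aw+\sigma\xi',\qquad w_i=0,\qquad\bE\|w\|_0\le s/\sqrt{2\pi}.
\]
Let $\omega>\Risk_\infty(\wh x|s,0)$, and let $\Xi$ be a corresponding set of noises. The events $\xi-v\notin\Xi$, $\xi'\notin\Xi$ and $\|w\|_0>s$ have probabilities at most $\e+1/\sqrt{2\pi}$, $\e$ and $1/\sqrt{2\pi}$. These sum to less than 1, so some outcome avoids all three events. For this outcome the $s$-sparse signals $z_ie_i$ and $w$ produce the same observation $y$, with admissible nuisances and with noises in $\Xi$. Hence $|\wh x_i(y)-z_i|\le\omega$ and $|\wh x_i(y)|\le\omega$, which gives $\Phi(R)\le2\omega$. \epr

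\subsubsection{Proof of Proposition \ref{prop:oracle}(ii)}
We first prove a lemma, which will also give (\ref{low3}). Here $\|\rho\|$ is the total mass of $|\rho|$.

\begin{lemma}\label{lem:poisson}
Let $\sigma=1$. Let $\rho$ be a finite signed measure on $\bR$ with $\rho(\bR)=0$, and put
\[
r_j(\xi)=a_j^T\xi-\int\exp\big\{t\,a_j^T\xi-t^2\|a_j\|_2^2/2\big\}\rho(dt).
\]
Suppose that $Az\in\cU+\mathcal B$ and that, for some $i$,
\begin{equation}\label{small}
\frac{\|\rho\|}s\sum_{j\ne i}|z_j|+\bE\Big|\sum_{j\ne i}z_jr_j(\xi)\Big|\le\frac13 .
\end{equation}
Then $\PRisk_\infty^*(A,s)\ge|z_i|/2$.
\end{lemma}
{\bf Proof.} Denote the two terms in (\ref{small}) by $\Delta_1$ and $\Delta_2$. Assume that some routine has $\PRisk_\infty(\wh x|s)<|z_i|/2$. Let $T(y)\in[0,1]$ be the conditional probability, given $y$, that $|\wh x_i-z_i|<|z_i|/2$. The function $V(x)=\bE T(Ax+\xi)$ is smooth and has bounded derivatives, and
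\[
\partial_jV(x)=\bE\big[T(Ax+\xi)\,a_j^T\xi\big],\qquad
V(x+te_j)=\bE\big[T(Ax+\xi)\,e^{ta_j^T\xi-t^2\|a_j\|_2^2/2}\big].
\]
Put $w=z_ie_i-z$. It follows that
\begin{equation}\label{gener}
\Big|w^T\nabla V(x)-\sum_jw_j\int V(x+te_j)\rho(dt)\Big|\le\Delta_2\qquad\forall x\in\bR^n .
\end{equation}

Let $\Lambda_+$ and $\Lambda_-$ be the sums over $j$ of the images, under $t\mapsto te_j$, of the positive and the negative parts of $w_j\rho$. Each has mass $\|\rho\|\|w\|_1/2=s\Delta_1/2$. Let $X^+_t$ and $X^-_t$ be independent compound Poisson processes with jump measures $\Lambda_+$ and $\Lambda_-$. Set
\[
W_t=tw+X^-_t+X^+_{1-t},\qquad0\le t\le1 .
\]
The generator of $X^\pm$ maps $V$ to $\int[V(\cdot+\eta)-V(\cdot)]\Lambda_\pm(d\eta)$. Since the two masses are equal,
\[
\frac d{dt}\bE V(W_t)=\bE\Big[w^T\nabla V(W_t)-\int V(W_t+\eta)\,(\Lambda_+-\Lambda_-)(d\eta)\Big].
\]
By (\ref{gener}) this is at most $\Delta_2$. Hence
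\begin{equation}\label{interp}
\bE V(w+X_1^-)-\bE V(X_1^+)\le\Delta_2 .
\end{equation}

Each jump changes at most one entry, and never the $i$-th. So $X_1^\pm$ has zero $i$-th entry, and $\Prob\{\|X_1^\pm\|_0\ge s\}\le\Delta_1/2$ by Markov's inequality. Consider any $X$ with $X_i=0$ and $\|X\|_0<s$. The risk assumption for the signal $X$ gives $V(X)\le\e$. Write $Az=u+v$ with $u\in\cU$ and $\|v\|_2\le1$. Then $A(w+X)=A(z_ie_i+X)-u-v$. Removing the shift $v$ changes the expectation of $T$ by at most $0.4$. So the risk assumption for the signal $z_ie_i+X$ and the nuisance $-u$ gives $V(w+X)\ge1-\e-0.4$.

The left side of (\ref{interp}) is therefore at least $0.6-2\e-\Delta_1\ge0.4-\Delta_1$. This contradicts (\ref{small}). \epr

We return to Proposition \ref{prop:oracle}(ii). Passing to $A/\beta$, $\beta x/\sigma$ and $\cU/\sigma$, we may assume $\sigma=\beta=1$. Fix a real Schwartz function $k$ whose Fourier transform $\wh k(\omega)=\int k(t)e^{-\mathrm i\omega t}dt$ equals 1 on $[-1,1]$. Put
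\[
\Omega=2\sqrt{\ln(es)},\qquad k_\Omega(t)=\Omega k(\Omega t),\qquad\rho(dt)=-k_\Omega'(t)\,dt .
\]
Then $\rho(\bR)=0$ and $\|\rho\|\le C\Omega$.

Let $r(g)=g-\int e^{tg-t^2/2}\rho(dt)$, and let $\phi$ be the standard normal density. The function $Q=r\phi$ equals $k_\Omega*\phi'-\phi'$, so
\[
\wh Q(\omega)=\mathrm i\omega e^{-\omega^2/2}\big[\wh k(\omega/\Omega)-1\big].
\]
Both $\wh Q$ and its derivative vanish on $[-\Omega,\Omega]$ and are bounded by $C(1+\omega^2)e^{-\omega^2/2}$. By the Cauchy--Schwarz inequality with weight $1+t^2$ and by Plancherel's theorem, for $g\sim N(0,1)$,
\[
\bE|r(g)|=\|Q\|_{L_1}\le C\big(\|\wh Q\|_{L_2}+\|\wh Q'\|_{L_2}\big)\le Ce^{-\Omega^2/4}\le C/s .
\]
If $g$ is independent of $\xi$, then $r_j(\xi)=\bE\big[r\big(a_j^T\xi+(1-\|a_j\|_2^2)^{1/2}g\big)\,\big|\,\xi\big]$, and the argument of $r$ is standard normal. Hence $\bE|r_j(\xi)|\le C/s$ for every $j$.

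Take $i$ and $z$ from (\ref{dual}) with $R=cs/\sqrt{\ln(es)}$. The left side of (\ref{small}) is at most $CR(\Omega+1)/s$, which is at most $1/3$ when $c$ is small. Lemma \ref{lem:poisson} gives $\PRisk_\infty^*(A,s)\ge\Phi(R)/2$. \epr

\subsubsection{Proof of Corollary \ref{cor:oracle}}
In both cases Proposition \ref{prop:oracle} gives $\Phi(R)\le2\omega$. Hence $\gamma(H)\le2\omega/R$ and $\varphi(h_i)\le2\omega$ for all $i$. The latter implies $\nu(H)\le2\omega\sqrt{2\ln(2n/\e)}$. For $s\le R/(8\omega)$ we have $s\gamma(H)\le1/4$, and (\ref{pen}) applies with $\kappa=1/4$. \epr

\subsubsection{Proof of Proposition \ref{prop:lower}}
It suffices to bound the risk from below by each term separately. The terms which do not involve $p$ need only be established for $p=\infty$.

\paragraph{1$^0$. The second terms in (\ref{low1}) and (\ref{low2}).} We use the standard trace argument. Let $P$ be the orthogonal projector onto the row space of $A$. Its trace is at most $m$, so $P_{ii}\le m/n\le1/2$ for some $i$. The vector $\bar z=(e_i-Pe_i)/(1-P_{ii})$ satisfies
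\begin{equation}\label{kernel}
A\bar z=0,\qquad\bar z_i=1,\qquad\sum_{j\ne i}\bar z_j^2=\frac{P_{ii}}{1-P_{ii}}\le\frac{2m}n,\qquad\sum_{j\ne i}|\bar z_j|\le\sqrt{2m}.
\end{equation}
Applying (\ref{contrast}) to $\bar z$ gives
\begin{equation}\label{gammastar}
\gamma_*(A)\ge\frac1{1+\sqrt{2m}}\ge\frac1{3\sqrt m}.
\end{equation}
Since $\Phi(R)\ge R\gamma_*(A)$, both bounds follow from Proposition \ref{prop:oracle}.

\paragraph{2$^0$. The first terms.} We recall the Fano argument. Choose $s$ disjoint blocks of $\lfloor n/s\rfloor$ indices. Independently in each block, place one entry $\pm t$ with uniformly random position and sign. A block has $M=2\lfloor n/s\rfloor\ge\max\{4,n/s\}$ possible values. With $u=0$, the mutual information between $x$ and $y$ is at most $\bE\|Ax\|_2^2/(2\sigma^2)\le st^2\beta^2/(2\sigma^2)$. For $t=\sigma\sqrt{\ln M}/(2\beta)$ this bound equals $(s\ln M)/8$.

Suppose that $\PRisk_p(\wh x|s)<(t/2)(s/4)^{1/p}$. Round each block of $\wh x$ to the nearest possible value in $\|\cdot\|_\infty$. A wrongly decoded block contains an entry with error at least $t/2$. So with probability at least $0.9$ fewer than $s/4$ blocks are wrong, and the average probability of a block error is at most $0.35$. By independence of the blocks and Fano's inequality, the mutual information is at least $s(0.65\ln M-\ln2)\ge0.15\,s\ln M$. This is a contradiction. Hence $\PRisk_p^*(A,s)\ge\sigma s^{1/p}\sqrt{\ln(n/s)}/(16\beta)$.

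\paragraph{3$^0$. The bound (\ref{low3}).} Let $\sigma=1$ and $K=\lceil2/\alpha\rceil$, so that $\mu(A)^K\le1/n$. Solving a Vandermonde system, choose a signed measure $\rho_0$ on $K$ fixed points of $[-1,1]$ whose moments of orders $0,\dots,K-1$ all vanish, except for the first moment, which equals 1. Put $b=\sqrt{\ln(1+n/s^2)}$, and let $\rho$ be $1/b$ times the image of $\rho_0$ under $t\mapsto bt$. Then $\|\rho\|=\|\rho_0\|/b$, the moments $m_k$ of $\rho$ satisfy $|m_k|\le\|\rho_0\|b^{k-1}$, and
\[
r_j(\xi)=-\sum_{k\ge K}\frac{m_k}{k!}\He_k(a_j^T\xi).
\]
Let $z=t\bar z$ with $t=\eta sb/\sqrt m$. By (\ref{kernel}), the first term of (\ref{small}) is at most $\sqrt2\eta\|\rho_0\|$. By (\ref{herm}) and (\ref{kernel}),
\[
\bE\Big[\sum_{j\ne i}z_jr_j(\xi)\Big]^2\le\sum_{k\ge K}\frac{m_k^2}{k!}\cdot\frac{4mt^2}n\le\|\rho_0\|^2\,\frac{e^{b^2}-1}{b^2}\cdot\frac{4mt^2}n=4\eta^2\|\rho_0\|^2 .
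\]
So (\ref{small}) holds with $\eta=1/(12\|\rho_0\|)$, which depends only on $\alpha$. Lemma \ref{lem:poisson} gives $\PRisk^*_\infty(A,s)\ge t/2$. \epr

\subsection{Proofs for Section \ref{sec:rates}}
\subsubsection{Proof of Corollary \ref{cor:random}}
By \cite[Theorem 9.2]{FR}, a random sign matrix satisfies $\RIP(\delta,k)$ with probability at least $1-1/n$ whenever $\delta\in(0,1)$ and $m\ge C\delta^{-2}k\ln(en/k)$. Taking $k=2s$ and $\delta=C\sqrt{s\ln(en/s)/m}$ in (\ref{regp}) proves (i).

In the situation of (ii), the same theorem gives both $\RIP(n^{-1/5},3s)$ and $\RIP(1/2,k)$ with $k\ge c_Dm$. Splitting the columns into groups of at most $k$ shows that $\|A\|\le C_D$. By \cite[Proposition 5 and Lemmas 1, 3]{JN}, $\RIP(\delta,k)$ yields an efficiently computable $H$ with
\[
\lambda(H)\le\frac1{\sqrt{1-\delta}},\qquad\gamma(H)\le\frac{\sqrt2\,\delta}{(1-\delta)\sqrt{k-1}} .
\]
Thus $\lambda(H)\le\sqrt2$ and $\gamma(H)\le C_D/\sqrt m$. By Proposition \ref{prop:cor}(i), $\|\wh x_{\rm cor}-x\|_\infty\le\omega:=C_D\sigma\sqrt{\ln n}$ with probability at least $1-\e$.

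On this event, suppose that an index $j$ in the support of $x$ is discarded in $(\wh x_{\rm cor})^s$. Then an index outside the support is retained, so $|\wh x_{{\rm cor},j}|\le\omega$ and $|x_j|\le2\omega$. Hence $(\wh x_{\rm cor})^s-x$ is $2s$-sparse with entries at most $2\omega$ in magnitude. Its $\ell_p$-norm is at most $2(2s)^{1/p}\omega$. \epr

\subsubsection{Proof of Lemma \ref{lem:design}}
Let $M$ be the largest power of 2 not exceeding $m$, so that $M\ge m/2\ge n^\alpha/2$. We build an $M\times n$ matrix and append zero rows. Let $\mathbf F$ be the field with $M$ elements, let $\Tr$ be its trace onto the field with two elements, and put $K=\lceil28/\alpha\rceil$. Choose independent uniformly random polynomials $P_1,\dots,P_n$ over $\mathbf F$ of degree less than $2K$, and set
\[
a_j=M^{-1/2}\big((-1)^{\Tr P_j(t)}\big)_{t\in\mathbf F}.
\]
We show that each of the two required properties holds with probability tending to 1 as $n\to\infty$.

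\paragraph{1$^0$. Incoherence.} For $j\ne l$ the polynomial $P_j+P_l$ is uniformly distributed. Applying $\Tr(bt^{2k})=\Tr(\sqrt b\,t^k)$ repeatedly, we can write $\Tr(P_j+P_l)(t)=\mathrm{const}+\Tr Q(t)$, where $Q$ contains only the powers $t,t^3,\dots,t^{2K-1}$. Each coefficient of $Q$ is the corresponding coefficient of $P_j+P_l$ plus a function of the coefficients of even degree. So $Q=0$ with probability $M^{-K}$.

Weil's theorem \cite[Theorem 5.38]{LN} states that a polynomial $Q$ of odd degree over $\mathbf F$ satisfies $|\sum_t(-1)^{\Tr Q(t)}|\le(\deg Q-1)\sqrt M$. Hence $\mu(A)\le2K/\sqrt M$ outside an event of probability $n^2M^{-K}\to0$.

\paragraph{2$^0$. Restricted isometry.} By Lagrange interpolation, the signs in a column are $2K$-wise independent and unbiased. Hence $\bE(a_j^Tv)^{2K}\le(2K/M)^K\|v\|_2^{2K}$, as for independent signs. With $L=\sqrt{2K}\,n^{7/(2K)}$ we get
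\[
\Prob\{|a_j^Tv|>L\|v\|_2/\sqrt M\}\le n^{-7}\qquad\forall v\in\bR^M .
\]
Let $S=3s$. For each set $I$ of $k\le S$ indices, fix a $1/n$-net, of cardinality at most $(3n)^k$, in the set of unit vectors supported on $I$. For a point $x$ of this net, call $j\notin I$ {\em exceptional} if $|a_j^TAx|>L\|Ax\|_2/\sqrt M$. Given the columns indexed by $I$, these events are independent. So the probability of at least $k/2$ exceptional indices is at most $(n^{-6})^{k/2}$. The union bound over $k$, $I$ and $x$ is at most $\sum_{k\ge1}(3/n)^k\to0$. We may therefore assume that every net point has fewer than $k/2$ exceptional indices.

Let $\delta$ be the maximum of $\big|\|Ax\|_2^2-1\big|$ over $S$-sparse unit vectors, and put $N=\sqrt{1+\delta}$. Let $x$ be any unit vector whose support $I$ has $k\le S$ elements. Comparing $x$ with the nearest net point gives
\[
|a_j^TAx|\le LN/\sqrt M+N/n\le2LN/\sqrt M
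\]
for all $j\notin I$, with fewer than $k/2$ exceptions.

Let $\vartheta_k$ be the supremum of $|(Ax)^TAx'|$ over disjointly supported $x,x'$ of Euclidean norm at most 1, with $x$ being $k$-sparse and $x'$ being $S$-sparse. Split $x'$ into its part on the exceptional indices and the rest. The rest has $\ell_1$-norm at most $\sqrt S$. For the exceptional part, exchange the roles of the two vectors. This gives
\[
\vartheta_k\le2LN\sqrt{S/M}+\vartheta_{\lfloor k/2\rfloor}\quad(1\le k\le S),\qquad\vartheta_0=0 .
\]
Hence $\vartheta_S\le2LN\sqrt{S/M}\log_2(2S)$.

Let $x$ be an $S$-sparse unit vector and let $T$ be a uniformly random set of indices. Since the columns have unit length, $\|Ax\|_2^2-1=4\bE_T(Ax_T)^TA(x-x_T)$. Also $\|x_T\|_2\|x-x_T\|_2\le1/2$. Therefore $\delta\le2\vartheta_S\le\eta(1+\delta)$, where
\[
\eta=4L\sqrt{S/M}\log_2(2S)\le C_\alpha n^{\alpha/8-\alpha/2}\ln n\le\tfrac12n^{-\alpha/3}
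\]
for large $n$. It follows that $\delta\le2\eta\le n^{-\alpha/3}$. \epr

\subsubsection{Proof of Proposition \ref{prop:main}}
\paragraph{(i):} The lower bound is (\ref{low2}). For the upper bound, take $A$ from Lemma \ref{lem:design} and $H=A$. Then $\lambda(H)=1$ and $\gamma(H)=\mu(A)\le C_\alpha/\sqrt m$. Proposition \ref{prop:cor}(ii), with $\alpha/3$ in place of $\alpha$, bounds the risk by $C_\alpha\sigma[\sqrt{\ln n}+s/\sqrt{m\ln n}]$. The second term dominates, because $s/\sqrt m\ge n^{\alpha/2}$.

\paragraph{(ii):} The lower bound follows from Proposition \ref{prop:oracle}(ii) and $\Phi(R)\ge R\gamma_*$. For the upper bound, take $H$ with $\gamma(H)=\gamma_*$. By $AA^T\succeq\alpha I_m$ and (\ref{gammastar}),
\[
\sqrt\alpha\,\|h_i\|_2\le\|A^Th_i\|_2\le1+\gamma_*\sqrt n\le4\gamma_*\sqrt n .
\]
Since $s\ge n^{(1+\alpha)/2}$, this gives $\lambda(H)\sqrt{\ln n}\le C_\alpha s\gamma_*/\sqrt{\ln n}$. Now apply Proposition \ref{prop:cor}(ii) with $\alpha/3$ in place of $\alpha$.

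\paragraph{(iii):} Here $\ln(n/s)\ge\frac12\ln n$ and $\ln(1+n/s^2)\ge\alpha\ln n$. So (\ref{low2}) and (\ref{low3}) give the lower bound for $\PRisk^*_\infty$. The matrix of Lemma \ref{lem:design} belongs to the class in question, since its RIP implies $\mu(A)\le n^{-\alpha/3}$. For this matrix, (\ref{reginf}) with $H=A$ and $\upsilon=0$ gives the upper bound for $\Risk^*_\infty$. It remains to use $\PRisk_\infty^*\le\Risk_\infty^*$. \epr

\end{document}
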